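\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2}

\title{The Sharp Rate for Volume Limits to be SRB}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^{1+\beta}$ diffeomorphism of a closed Riemannian manifold with volume $m$, and suppose that $m\circ f^{-n}\to\mu$ at the rate $e^{-\omega(n)}$, with $\omega$ non-decreasing. We prove that $\mu$ is an SRB measure if $\sum\omega(n)^2/n^3=\infty$. Whenever this series converges, we construct a $C^r$ counterexample for every finite $r$. In particular, the rate $\exp(-n/(\log n)^\theta)$ forces the SRB property if and only if $\theta\le\frac12$.
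\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $M$ be a closed Riemannian manifold of dimension $d$, let $m$ be its normalized volume, and let $f\in\mathrm{Diff}^{1+\beta}(M)$ with $0<\beta\le1$. Write $\chi^u(x)$ for the sum of the positive Lyapunov exponents at $x$, counted with multiplicity. Following \cite{EVL}, we call an invariant probability $\mu$ an \emph{SRB measure} if
\begin{equation}\label{pesin}
h_\mu(f)=\int\chi^u\,d\mu ,
\end{equation}
and we allow both sides to vanish. Where there are positive exponents, \eqref{pesin} is equivalent to the absolute continuity of the conditional measures on unstable leaves \cite{LY,Brown}.

Near a mixing hyperbolic attractor, the iterates of the volume approach the SRB measure exponentially fast \cite{Bowen}. Ben Ovadia and Rodriguez Hertz \cite{EVL} proved a converse which assumes no hyperbolicity: if $m\circ f^{-n}$ converges exponentially fast, then its limit is SRB. Some condition on the speed is needed, since a Dirac mass at a saddle can attract the volume, as in the figure-eight attractor (see \cite{Young}).

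Maldonado \cite{Mal}, extending \cite{DKRH}, later showed that the limit is Bernoulli if the volume also has exponential decay of correlations. Other routes to absolutely continuous conditionals, such as \cite{Bur,BOB}, treat $C^\infty$ maps and start from expansion on a set of positive volume. We know of no earlier result which derives \eqref{pesin} from a subexponential rate alone, and of no example showing how far the rate can be lowered.

The exponential rate looks like the natural one, because Pesin charts may shrink at an arbitrary subexponential speed along a typical orbit. We show that it can nevertheless be lowered, and we find exactly by how much.

\subsection{Main results}
For probabilities $\nu,\mu$ on $M$ put
$$W(\nu,\mu):=\sup\{|\nu(g)-\mu(g)|:\ \mathrm{Lip}(g)\le1\},\qquad \nu_n:=\nu\circ f^{-n}.$$
A \emph{rate} is a non-decreasing function $\omega:\mathbb N\to[0,\infty)$.

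\begin{theorem}\label{thmA}
Let $f\in\mathrm{Diff}^{1+\beta}(M)$, and let $\nu\ll m$ and $\mu$ be probabilities. Suppose that $W(\nu_n,\mu)\le Ce^{-\omega(n)}$ for all $n$, where $\omega$ is a rate with
\begin{equation}\label{div}
\sum_{n\ge1}\frac{\omega(n)^2}{n^3}=\infty .
\end{equation}
Then $\mu$ is an SRB measure.
\end{theorem}

\begin{theorem}\label{thmB}
Let $\omega$ be a rate for which the series in \eqref{div} converges, and let $2\le r<\infty$. Give $M=\mathbb S^2\times\mathbb S^1$ any Riemannian metric. Then there are $f\in\mathrm{Diff}^r(M)$ and an invariant probability $\mu$ such that $W(m_n,\mu)\le Ce^{-\omega(n)}$ for all $n$, and $\mu$ is not an SRB measure.
\end{theorem}

Thus $\exp(-n/\sqrt{\log n})$ suffices, while $\exp(-n/(\log n)^{\theta})$ with $\theta>\frac12$ does not. Neither does any stretched exponential rate. Products with an identity map give counterexamples in every dimension $d\ge3$.

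The main theorem of \cite{EVL} is the case $\nu=m$, $\omega(n)=\gamma n$ of Theorem \ref{thmA}. It is stated there for H\"older test functions, which include the Lipschitz ones, and under the bound $Ce^{-\gamma\min\{n,N\}}$ for averages over the times $n\le k<n+N$. Subtracting the sum over $n<k\le2n$ from the sum over $n\le k\le 2n$ shows that this bound already gives exponential convergence of $m_n$.

As in \cite[\S4.1]{EVL}, there is also a criterion which does not mention the limit.

\begin{cor}\label{cor}
Suppose that $|\int g\circ f^n\cdot h\,dm|\le C\|g\|_\beta\|h\|_\beta\,e^{-cn/\sqrt{\log n}}$ for all $n\geq2$ and all $\beta$-H\"older $g,h$ with $\int h\,dm=0$, where $c>0$. Then $m_n$ converges to an SRB measure.
\end{cor}

The paper is arranged as follows.
\begin{enumerate}
\item In \S\ref{secA} we prove Theorem \ref{thmA} and Corollary \ref{cor}. Ergodic and non-ergodic limits are treated together.
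\item In \S\ref{secP} we construct a random sequence of two symbols. Its short strings have a fixed stationary law, yet it alternates between long stretches dominated by each symbol.
\item In \S\ref{secB} we build a diffeomorphism for which a definite part of the volume follows this sequence near a horseshoe. This proves Theorem \ref{thmB}.
\end{enumerate}

From \cite{EVL} we take the plan of cutting an orbit into blocks which are short enough for the convergence to apply, and of comparing the entropy and the volume of exponential Bowen balls. The entropy side rests on the neutralized local entropy theorem of \cite{NLE}. In place of Pesin blocks we use two other tools. One is a subadditive version of the dyadic square function of ergodic theory (cf.\ \cite{JOR}). The other is a nonlinear form of the avalanche principle of Goldstein and Schlag \cite{GS} (see also \cite{DK}), which bounds volumes in the spirit of Ma\~n\'e \cite{Mane}.

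The key point is the following count. At time $n$ the measure $\nu_n$ imitates $\mu$ on blocks of length $\ell\approx\omega(n)$, and we must concatenate about $n/\ell$ of them. Each junction costs a defect, whose mean sizes are square summable over the dyadic values of $\ell$. Condition \eqref{div} says that the ratios $\ell/n$ are not square summable, so at some scales the total defect is small. The example of \S\ref{secP} is designed to make this count tight.

The idea of steering a set of positive volume along prescribed itineraries of a horseshoe, by ever smaller perturbations, is due to Colli and Vargas \cite{CV}. It was developed in \cite{KS,BB,KLNSV}. Small perturbations are used to exchange directions in the absence of domination in \cite{Bochi,BV}. Here we must in addition control all of the volume, at every time, at a nearly exponential rate.

\tableofcontents

\section{The entropy formula}\label{secA}

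\subsection{Preliminary notation}
Assume the hypotheses of Theorem \ref{thmA}. Then $\omega(n)\to\infty$, so $\nu_n\to\mu$ and $\mu$ is invariant. Multiplying by the identity of a circle if necessary, we assume $d\ge2$. Fix $\kappa\ge1$ with $\|Df^{\pm1}\|\le e^\kappa$. Put $d_L(x,y):=\max_{0\le t\le L}d(f^tx,f^ty)$ and $B(x,L,\rho):=\{y:d_L(x,y)\le\rho\}$.

\begin{theorem}[{\cite[\S3]{NLE}}]\label{nle}
Let $f\in\mathrm{Diff}^{1+\beta}(M)$, $d\geq 2$, and let $\mu$ be an invariant probability. As $\delta\downarrow0$, the functions
$$\mathcal E_\delta(x):=\limsup_{L\to\infty}\frac{-1}{L}\log\mu\big(B(x,L,e^{-\delta L})\big)$$
converge $\mu$-a.e.\ to the Brin--Katok local entropy, whose integral is $h_\mu(f)$.
\end{theorem}

For $0\le k\le d$ and $\ell\ge1$ let
$$S^k_\ell(x):=\frac1\ell\log\|\wedge^kD_xf^\ell\|,\qquad \chi_\ell:=\max_{0\le k\le d}S^k_\ell .$$
Here $S^0_\ell=0$ and $|S^k_\ell|\le d\kappa$. By the Oseledets theorem, $\mu(\chi_\ell)\to\int\chi^ud\mu$. The \emph{defect} at scale $\ell$ is
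$$\Delta_\ell:=\sum_{k=1}^d\Big(|S^k_\ell-S^k_{2\ell}|+|S^k_\ell\circ f^\ell-S^k_{2\ell}|\Big).$$
By the chain rule, $\chi_\ell$ and $\Delta_\ell$ are $\beta$-H\"older, with constants at most exponential in $\ell$.

\subsection{A square function for the derivative}

\begin{lemma}\label{square}
$\sum_{j\ge0}\|\Delta_{2^j}\|_{L^2(\mu)}^2<\infty$.
\end{lemma}

\begin{proof}
Fix $k$. Put $X_j:=S^k_{2^j}+d\kappa$, $X_j':=X_j\circ f^{2^j}$ and $Y_j:=\frac12(X_j+X_j')$. Submultiplicativity gives $0\le X_{j+1}\le Y_j$, and hence $Y_j^2-X_{j+1}^2\ge(Y_j-X_{j+1})^2$. By invariance and the parallelogram law, $\|X_j\|^2=\|Y_j\|^2+\frac14\|X_j-X_j'\|^2$. Therefore
$$\tfrac14\|X_j-X_j'\|^2+\|Y_j-X_{j+1}\|^2\le\|X_j\|^2-\|X_{j+1}\|^2,$$
and the right side telescopes. Both $|X_j-X_{j+1}|$ and $|X'_j-X_{j+1}|$ are at most $\frac12|X_j-X_j'|+|Y_j-X_{j+1}|$.
\end{proof}

\subsection{The volume of a concatenation of blocks}

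\begin{lemma}\label{volume}
There is $b\ge1$, depending only on $f$, with the following property. Let $\eta\in(0,1)$, let $\ell$ be large enough in terms of $f$ and $\eta$, and let $p\ge1$. If $\sum_{i<p}\Delta_\ell(f^{i\ell}x)\le\eta$, then
$$m\big\{x':\ d(f^{i\ell}x',f^{i\ell}x)\le2e^{-b\ell}\text{ for }0\le i\le p\big\}\le\exp\big(-p\ell(\chi_\ell(x)-10d^2\eta)\big).$$
\end{lemma}

\begin{proof}
We may assume $\chi_\ell(x)>0$. Write $x_i:=f^{i\ell}x$ and $A_i:=D_{x_i}f^\ell$, and let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. For every $k$, the hypothesis gives
\begin{equation}\label{AP}
|S^k_\ell(x_i)-S^k_\ell(x)|\le\eta\quad(i\le p),\qquad
\|\wedge^k(A_{i+1}A_i)\|\ge e^{-\eta\ell}\|\wedge^kA_{i+1}\|\,\|\wedge^kA_i\|\quad(i<p).
\end{equation}

\step{1}{A common gap.}
Let $k_0\ge1$ be the number of singular values of $A_0$ larger than $1$. Let $k\ge k_0$ be the least index such that $k=d$ or $\sigma_{k+1}(A_0)\le e^{-7\eta\ell}\sigma_k(A_0)$. Then $\sigma_k(A_0)\ge e^{-7d\eta\ell}$, so $S^k_\ell(x)\ge\chi_\ell(x)-7d^2\eta$. With the convention $\sigma_{d+1}=0$, the first part of \eqref{AP} gives
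$$\sigma_{k+1}(A_i)\le e^{-3\eta\ell}\sigma_k(A_i)\qquad(i\le p).$$
Let $E_i\subset T_{x_i}M$ be the span of the $k$ most expanded singular directions of $A_i$, and let $\pi_i$ be the orthogonal projection onto $E_i$.

\step{2}{Transversality.}
Let $e_i,e_i'$ be unit $k$-vectors representing $E_i$ and $A_iE_i$. For a suitable choice of signs, the operator $\wedge^kA_i/\|\wedge^kA_i\|$ is within $e^{-3\eta\ell}$ of $\langle\cdot,e_i\rangle e_i'$. By the second part of \eqref{AP},
$$|\langle e_i',e_{i+1}\rangle|\ge e^{-\eta\ell}-3e^{-3\eta\ell}\ge\tau:=\tfrac12e^{-\eta\ell}.$$
The left side is the Jacobian of $\pi_{i+1}|_{A_iE_i}$, a map whose singular values are at most $1$. Hence $|\pi_{i+1}w|\ge\tau|w|$ for all $w\in A_iE_i$.

\step{3}{Invariant cones.}
Let $g_i:=\exp_{x_{i+1}}^{-1}\circ f^\ell\circ\exp_{x_i}$ on the ball $B_i\subset T_{x_i}M$ of radius $2e^{-b\ell}$. Since $Df$ is $\beta$-H\"older, $\mathrm{Lip}(g_i-A_i)\le e^{C\ell}e^{-\beta b\ell}$ with $C=C(f)$, provided $b$ is large. Fix $b$ so that this is at most $e^{-(\kappa+3)\ell}$, and thus at most $e^{-3\ell}\sigma_k(A_i)$.

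Let $a,a'\in B_i$, and suppose that $v:=a-a'$ lies in the cone $|v|\le\frac4\tau|\pi_iv|$. Put $w:=A_i\pi_iv$. For large $\ell$,
$$|g_i(a)-g_i(a')-w|\le2e^{-3\eta\ell}\sigma_k(A_i)|v|\le\tfrac8\tau e^{-3\eta\ell}|w|\le\tfrac\tau2|w| .$$
By Step 2,
\begin{equation}\label{cone}
|\pi_{i+1}(g_i(a)-g_i(a'))|\ge\tfrac\tau2|A_i\pi_i(a-a')| .
\end{equation}
Also $|g_i(a)-g_i(a')|\le2|w|$. So $g_i(a)-g_i(a')$ lies in the corresponding cone at $x_{i+1}$.

\step{4}{Slicing.}
View the set in the statement in $B_0$, and let $X_0$ be its intersection with an affine plane parallel to $E_0$. Put $X_{i+1}:=g_i(X_i)\subset B_{i+1}$. By Step 3, differences of points of $X_i$ lie in the cone. By \eqref{cone}, $A_i\pi_iX_i$ is then the image of $\pi_{i+1}X_{i+1}$ under a $\frac2\tau$-Lipschitz map. Hence
$$\|\wedge^kA_i\|\,\mathrm{vol}_k(\pi_iX_i)\le(4e^{\eta\ell})^d\,\mathrm{vol}_k(\pi_{i+1}X_{i+1}).$$
We multiply these inequalities, use $X_p\subset B_p$, and integrate over the planes. For large $\ell$ the volume in question is at most $\prod_{i<p}(4e^{\eta\ell})^d\|\wedge^kA_i\|^{-1}$. To finish, use $\|\wedge^kA_i\|\ge\exp(\ell(\chi_\ell(x)-7d^2\eta-\eta))$ and $4^d\le e^{\eta\ell}$.
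\end{proof}

\subsection{Entropy formula along good scales}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Ruelle's inequality \cite{Ruelle}, it suffices to prove $h_\mu(f)\ge\int\chi^ud\mu$. Fix $\eta\in(0,1)$. We may assume $\omega(n)\le n$. Indeed, $\min\{\omega(n),n\}$ still satisfies \eqref{div}, because each $n$ with $\omega(n)\geq n$ makes the terms in $[n,2n]$ contribute at least $\frac18$.

\step{1}{A Lipschitz substitute for local entropy.}
Let $R$ be a large integer, $L:=R\ell$ and $\tilde\mu:=\frac12(\mu+m)$. Define
$$\varphi_\ell(x):=\int\big(1-e^{b\ell}d_L(x,y)\big)_+\,d\tilde\mu(y),\qquad H_\ell:=-\tfrac1L\log\varphi_\ell .$$
We have $\varphi_\ell(x)\ge\frac12\tilde\mu(B(x,L,\frac12e^{-b\ell}))$. The contribution of $m$ gives $0\le H_\ell\le C_1:=d(b+\kappa)+1$ for large $\ell$. The contribution of $\mu$ gives $\limsup_\ell H_\ell\le\mathcal E_{2b/R}$. By Theorem \ref{nle}, Fatou's lemma and bounded convergence, we can fix $R$ such that
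\begin{equation}\label{Hbound}
\limsup_{\ell\to\infty}\mu(H_\ell)\le\int\min\{\mathcal E_{2b/R},C_1\}\,d\mu\le h_\mu(f)+\eta .
\end{equation}
The function $\varphi_\ell$ is $e^{b\ell+\kappa L}$-Lipschitz and at least $e^{-C_1L}$. So there is $C_2$ such that, for large $\ell$, the functions $H_\ell,\chi_\ell,\Delta_\ell$ all have $\beta$-H\"older constant at most $e^{C_2\ell}$.

\step{2}{The choice of scales.}
Let $n_j$ be the least $n$ with $\beta\omega(n)\ge(C_2+1)2^j$, so that $n_j\ge2^j$. By Kantorovich duality and Jensen's inequality, $|\nu_t(g)-\mu(g)|$ is at most $W(\nu_t,\mu)^\beta$ times the $\beta$-H\"older constant of $g$. Thus, for $\ell=2^j$ large,
\begin{equation}\label{transfer}
|\nu_t(g)-\mu(g)|\le C^\beta e^{-\ell}\qquad\text{for }t\ge n_j\text{ and }g\in\{H_\ell,\chi_\ell,\Delta_\ell\}.
\end{equation}
By the definition of $n_j$, we have $\omega(n)^2\le C'\big(1+\sum_{j:\,n_j\le n}4^j\big)$. Dividing by $n^3$ and summing, we deduce from \eqref{div} that $\sum_j(2^j/n_j)^2=\infty$. On the other hand, $\epsilon_j:=\mu(\Delta_{2^j})+C^\beta e^{-2^j}$ is square summable by Lemma \ref{square}. Hence
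\begin{equation}\label{scales}
\epsilon_j\,n_j/2^j\longrightarrow0\quad\text{along a subsequence.}
\end{equation}
From now on $j\to\infty$ along this subsequence. Put $\ell:=2^j$, $n:=n_j$, $q:=\lceil n/(\eta L)\rceil$, $p:=qR$ and $N:=qL=p\ell$. Then $n\le\eta N$ and $p\le(\eta^{-1}+R)n/\ell$. Let
$$G:=\Big\{x:\ \sum_{i<p}\Delta_\ell(f^{i\ell}x)\le\eta\Big\}.$$
By Markov's inequality, \eqref{transfer} and \eqref{scales}, $\nu_n(M\setminus G)\le p\epsilon_j/\eta\to0$.

\step{3}{Entropy against volume.}
Put $\bar H:=\frac1q\sum_{i<q}H_\ell\circ f^{iL}$. For $\mathbf y\in M^q$ let
$$G(\mathbf y):=\{x\in G:\ d_L(f^{iL}x,y_i)\le e^{-b\ell}\text{ for all }i<q\}.$$
Lemma \ref{volume} applies at every $x\in G(\mathbf y)$, and the set in that lemma contains $G(\mathbf y)$. Hence $m(G(\mathbf y))\sup_{G(\mathbf y)}e^{N\chi_\ell}\le e^{10d^2\eta N}$. By Fubini's theorem,
$$\int_Ge^{N(\chi_\ell-\bar H)}dm=\int_Ge^{N\chi_\ell}\prod_{i<q}\varphi_\ell\circ f^{iL}\,dm\le\int_{M^q}\int_{G(\mathbf y)}e^{N\chi_\ell}\,dm\,d\tilde\mu^{q}(\mathbf y)\le e^{10d^2\eta N}.$$
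Let $C_3:=10d^2+d\kappa+1$ and $E:=\{x\in G:\bar H(x)<\chi_\ell(x)-C_3\eta\}$. Then $m(E)\le e^{-(d\kappa+1)\eta N}$, and so $m(f^{-n}E)\le e^{d\kappa n}m(E)\le e^{-\eta N}$. Since $\nu\ll m$, we get $\nu_n(E)\to0$.

As $\bar H\ge0$ and $\chi_\ell\le d\kappa$, it follows that $\nu_n(\bar H)\ge\nu_n(\chi_\ell)-C_3\eta-o(1)$. By \eqref{transfer}, the same inequality holds with $\mu(H_\ell)$ on the left and $\mu(\chi_\ell)$ on the right. Together with \eqref{Hbound} this gives $h_\mu(f)+\eta\ge\int\chi^ud\mu-C_3\eta$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $h:=\mathrm{Jac}(f^{-1})-1$ is $\beta$-H\"older with mean zero, and $m_{n+1}(g)-m_n(g)=\int g\circ f^n\cdot h\,dm$. Summing over $n$, we find a probability $\mu$ with $W(m_n,\mu)\le C'\exp(-\frac c2n/\sqrt{\log n})$. Theorem \ref{thmA} applies.
\end{proof}

\section{A drifting process with stationary marginals}\label{secP}

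\subsection{Three properties}
Given a sequence $s$ of symbols in $\{0,1\}$, call an interval of integers \emph{$1$-rich} if at least $\frac{499}{500}$ of its symbols equal $1$. Define \emph{$0$-rich} in the same way.

\begin{prop}\label{process}
Let $L_1\le L_2\le\cdots$ be powers of two with $\sum_j(L_j/2^j)^2<\infty$. There are an integer $j_0$, a shift-invariant probability $\lambda$ on $\{0,1\}^\Z$, and a random sequence $(s_t)_{t\ge0}$, such that for all $j>j_0$:
\begin{enumerate}[label=(\alph*)]
\item every string of $L_{j-1}$ consecutive symbols which ends in $[2^j,2^{j+1})$ has the same law as under $\lambda$;
\item $(s_t)_{t<2^j}$ is independent of $(s_t)_{t\ge2^{j+1}}$;
\item almost surely, $[2^j,2^{j+1})$ contains a $0$-rich and a $1$-rich interval, each of length $2^{j-3}$.
\end{enumerate}
\end{prop}

The symbols will record the position of a point on a circle. Under $\lambda$ the point oscillates at all the scales $L_j$. Short strings do not detect whether distant oscillations cancel, so we may recouple them to carry the point around the circle. The couplings are the antithetic and stratified ones familiar from Monte Carlo sampling.

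\subsection{The construction}

\begin{proof}[Proof of Proposition \ref{process}]
Put $\sigma_k:=64L_k/2^k$ and $\Sigma:=\sum_{k\ge j_0}\sigma_k^2$. We take $j_0$ so large that $\Sigma$ is below a small absolute constant.

\step{1}{The measure $\lambda$.}
Let $\xi_{k,t}$, for $k\ge j_0$ and $t\in\Z$, be independent centered Gaussians of variance $\sigma_k^2/L_k$. Let $a_0$ be uniform on $\R/\Z$ and independent of them. The series
$$a(t):=a_0+\sum_{k\ge j_0}\ \sum_{t-L_k<i\le t}\xi_{k,i}\pmod 1$$
converges almost surely because $\Sigma<\infty$, and it defines a stationary process. The \emph{symbol} of a point of $\R/\Z$ is $1$ if the point lies in $[0,\frac12)$, and $0$ otherwise. Let $\lambda$ be the law of the sequence of symbols of $a(t)$.

\step{2}{A block model for one stage.}
Fix $j>j_0$, and translate time so that $[2^j,2^{j+1})$ becomes $[0,2^j)$. Put $L:=L_j$ and $q:=1/\sigma_j$, which is an integer. The stage consists of the blocks $I_l:=[2Ll,2L(l+1))$ with $0\le l<32q$. Let $\zeta_t$ be further independent centered Gaussians of variance $D:=2\sum_{k\ge j}\sigma_k^2/L_k$. Define
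$$G_l(t):=\sum_{i\in I_l,\ i\le t}\zeta_i+\sum_{j_0\le k<j}\ \sum_{\substack{i\in I_l\\ t-L_k<i\le t}}\xi_{k,i},\qquad
\tilde a(t):=a_0+\sum_{l\ge-1}G_l(t)\pmod 1 .$$
The translates $G_l(2Ll+\cdot)$ are independent, with a common symmetric law $\mathcal G$. The function $G_l$ vanishes for $t<2Ll$, and for $t\ge2Ll+3L-1$ it equals its \emph{final value} $Z_l:=\sum_{i\in I_l}\zeta_i$. The variance $\varsigma^2=2LD$ of $Z_l$ satisfies $4\sigma_j^2\le\varsigma^2\le4\Sigma$, and $\mathbb E\,G_l(t)^2\le5\Sigma$ for all $t$.

Consider a window of $L$ consecutive times in $[-L,2^j)$. The increments of $a$ in it are $\sum_k(\xi_{k,t}-\xi_{k,t-L_k})$. For $k\ge j$ the variables which appear are all distinct, so these $k$ contribute independent Gaussians of variance $D$. Thus $a$ and $\tilde a$ have increments with the same joint law in the window. Since $a_0$ is uniform and independent of the increments, $a$ and $\tilde a$ have the same law there.

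The increments of $\tilde a$ in such a window involve at most two $G_l$, and these are consecutive. So \emph{the law of every window is unchanged if we recouple the $G_l$, as long as each keeps its law, consecutive ones are independent, and $a_0$ is independent of them all.}

\step{3}{Moves and holds.}
We describe two random strings whose terms each have law $\mathcal G$.

\emph{Moves.} Let $p:=\lceil1/(2\varsigma)\rceil$. Then $p\le1/\varsigma\le q/2$ and $\frac1{2p}\in[\frac\varsigma2,\varsigma]$. On $[-\frac1{2p},\frac1{2p}]$ the density of $Z_l$ is therefore at least $p\,e^{-1/8}/\sqrt{2\pi}>p/3$. So the law of $Z_l$ is $\frac13$ of the uniform law on this interval, plus $\frac23$ of a symmetric law. Let $V$ be uniform on $[-\frac12,\frac12)$, and let $Y$ be independent with that symmetric law. Repeat the triple $(V/p,Y,-Y)$ a total of $p$ times, and apply an independent uniform cyclic rotation. Each of the $3p$ entries has the law of $Z_l$, and their sum is $V$. Sample from $\mathcal G$ conditionally on these final values. We call the result a \emph{move by $V$}.

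\emph{Holds.} Call a sample $H$ of $\mathcal G$, with final value $Z$, \emph{bad} if $Z^2+\frac1L\sum_{0\le t<4L}H(t)^2>\sqrt\Sigma$. By Markov's inequality this has probability $\epsilon\le24\sqrt\Sigma$. Let $U$ be uniform on $\R/\Z$. For $1\le i\le q$, sample $H_i$ conditioned to be bad if $U+i/q\in[0,\epsilon)$, and conditioned not to be bad otherwise. Each $H_i$ has law $\mathcal G$, and at most $\epsilon q+1\le25\sqrt\Sigma\,q$ of them are bad. A \emph{hold} is the string $(H_1,-H_1,\dots,H_q,-H_q)$.

\step{4}{The recoupling.}
Let $V_0,V_1$ be independent and uniform on $[-\frac12,\frac12)$. Let $V_2\in[-\frac12,\frac12)$ be congruent to $\frac16-V_1$ modulo $1$, so that $V_2$ is also uniform. Form the string
$$\text{move by }V_0,\quad\text{hold},\quad\text{moves by }V_1\text{ and }V_2,\quad\text{hold},\quad\text{moves by }V_1\text{ and }V_2,\quad\text{hold},$$
with all other random choices independent. Its length is $15p+6q<16q$. Complete it to length $16q$ with independent samples of $\mathcal G$. Place one copy of this string on the even blocks of the stage, and an independent copy on the odd blocks. Keep $a_0$ and $G_{-1}$ independent of both. By Step 2, the symbols of $\tilde a$ have the law given by $\lambda$ on every window of length $L$ in $[-L,2^j)$.

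The symbols in $[-L,0)$ depend only on $(a_0,G_{-1})$. For $t\in[2^j-L,2^j)$ and $l=32q-1$, we have $\tilde a(t)=a_0+\sum_{l'<l}Z_{l'}+G_l(t)$. Modulo $1$, the sum is $V_0$ plus a variable which, jointly with $(a_0,G_{-1},G_l)$, is independent of $V_0$. Also $G_l$ is independent of $(a_0,G_{-1})$. Hence the symbols in $[2^j-L,2^j)$ are independent of those in $[-L,0)$.

The holds of the two copies fill three intervals, each of $4q$ blocks and so of length $2^{j-3}$. At their beginnings, $a_0$ plus the sum of all earlier final values equals $\theta$, $\theta+\frac13$ and $\theta+\frac23$ respectively, for some $\theta\in\R/\Z$. Call these three points the \emph{base points}. Each interval splits into $q$ groups of four blocks, of the form $(H,H',-H,-H')$.

Suppose that a group is not the first of its interval, and that neither it nor the preceding group contains a bad term. For $t$ in a block $I_l$ of this group, $\tilde a(t)$ differs from the base point by $G_{l-1}(t)+G_l(t)$ plus at most two final values from these two groups. So the mean square of this difference over $I_l$ is $O(\sqrt\Sigma)$. The remaining groups form a proportion $O(\sqrt\Sigma)$. By Chebyshev's inequality, $\tilde a(t)$ is at distance less than $\frac1{12}$ from the base point for all but a proportion $O(\sqrt\Sigma)$ of the times in the interval. The implied constants are absolute, so this proportion is at most $\frac1{500}$ when $j_0$ is large.

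One base point is within $\frac16$ of $\frac14$, and one is within $\frac16$ of $\frac34$. The corresponding intervals are $1$-rich and $0$-rich.

\step{5}{Gluing the stages.}
Undo the translation, and let $P_j$ be the law of the symbols from Step 4 on $[2^j-L_{j-1},2^{j+1})$. Sample $s$ on $[0,2^{j_0+1})$ from $\lambda$. Given $s$ on $[0,2^j)$, extend it by sampling from $P_j$ conditioned on the symbols in the overlap $[2^j-L_{j-1},2^j)$. By induction the overlap has the law given by $\lambda$. So $s$ has law $P_j$ on $[2^j-L_{j-1},2^{j+1})$, which gives (a) and (c). By Step 4, the last $L_j$ symbols of stage $j$ are independent of $(s_t)_{t<2^j}$. Later stages depend on the past only through these symbols, which gives (b).
\end{proof}

\section{The rate is sharp}\label{secB}

We now prove Theorem \ref{thmB}. The diffeomorphism is a perturbed skew product over a horseshoe, whose fiber expands over the symbol $1$ and contracts over the symbol $0$. Before a $1$-rich interval, we record the unstable coordinate in the fiber by a very small perturbation. The fiber amplifies the record, and a second perturbation uses it to put the orbit back on its prescribed itinerary.

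\subsection{Preliminary parameter choices}
Since $\omega$ is monotone and the series in \eqref{div} converges, $\sum_j(\omega(2^{j+3})/2^j)^2<\infty$. So there is a sequence $(L_j)$ as in Proposition \ref{process} with
\begin{equation}\label{Lj}
L_j/(1+\omega(2^{j+3}))\longrightarrow\infty .
\end{equation}
Let $j_0,\lambda,s$ be given by that proposition. Put $N_i:=4^i$ for $i\ge i_0$, where $i_0>j_0$ is large. We write $s[t,t')$ for the word $s_t\cdots s_{t'-1}$.

\medskip\noindent\emph{Two times in each epoch.}
For a sequence satisfying (c), let $\Phi(t)$ be the number of $1$'s in $s[0,t)$ minus $200$ times the number of $0$'s. The $0$-rich interval gives $\Phi(2^{j+1})\le\Phi(2^j)-24\cdot2^j$ for $j>j_0$. Since $\Phi$ increases by at most $1$ per step, it follows that
\begin{equation}\label{drop}
\Phi(t)\le\Phi(t')-43N_i\qquad\text{whenever }N_i\le t'\le2N_i\text{ and }t\ge N_{i+1}.
\end{equation}
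Let $p_i$ be the left end of the first $1$-rich interval of length $N_i/8$ in $[N_i,2N_i)$. Let $q_i$ be the first time at which $\Phi$ attains its maximum on $[p_i,\infty)$. By \eqref{drop} and the definition of $1$-rich,
\begin{equation}\label{gain}
N_i\le p_i<q_i<N_{i+1},\qquad\Gamma_i:=\Phi(q_i)-\Phi(p_i)\ge N_i/16,\qquad\Phi(q_{i+1})\le\Phi(q_i)-43N_i .
\end{equation}
The numbers $p_i,q_i,\Gamma_i$ depend only on $s[0,N_{i+1})$.

\medskip\noindent\emph{The unperturbed map.}
Let $\Lambda\ge30$. We use the standard $C^\infty$ Smale horseshoe $T:\mathbb S^2\to\mathbb S^2$ \cite{Smale}, in the following form.
\begin{enumerate}
\item There is a square $Q=[0,1]^2$, with coordinates $z=(u,v)$, such that $Q\cap T^{-1}Q=R_0\cup R_1$. Here $R_a=U_a\times[0,1]$, and $U_0,U_1$ are the intervals of length $\Lambda^{-1}$ centered at $\frac13,\frac23$.
\item On $R_a$ we have $T(u,v)=(e_a(u),\gamma_a(v))$. The map $e_a:U_a\to[0,1]$ is affine and onto. The maps $\gamma_a:[0,1]\to(0,1)$ are affine with slopes $\pm\frac15$ and disjoint images, and do not depend on $\Lambda$.
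\item There is a disc $D\supset Q$ with $T(D)\subset D$ and $T(D\setminus Q)\subset D\setminus Q$. On $D\setminus Q$ the iterates converge uniformly and exponentially to a sink $z_*\notin Q$. On $\mathbb S^2\setminus D$ the map $T^{-1}$ is a contraction, so the area of $\mathbb S^2\setminus T^{-n}D$ decays exponentially.
\end{enumerate}
For a word $w=w_0\cdots w_{t-1}$, put $\gamma_w:=\gamma_{w_{t-1}}\circ\dots\circ\gamma_{w_0}$ and $e_w:=e_{w_{t-1}}\circ\dots\circ e_{w_0}$. The domain $U_w$ of $e_w$ is an interval of length $\Lambda^{-t}$. Let $\pi:\{0,1\}^\Z\to Q$ be the coding map of the horseshoe.

Choose a smooth function $\phi\le1$ on $\mathbb S^2$ with $\phi=1$ on $R_1$, $\phi=-200$ on $R_0$, and $\phi=-1$ near $z_*$. Identify $\mathbb S^1$ with $\RP=\R\cup\{\infty\}$. For $K\ge\Lambda^{65}$ set
$$f_0(z,y):=(Tz,K^{\phi(z)}y).$$
We will fix $\Lambda$ in terms of $r$, and then $K$. We say that a point of $M$ lies in $Q$, or in $D$, if its $z$-coordinate does.

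\medskip\noindent\emph{Labels.}
Fix a closed interval $I\subset(0,1)$ disjoint from the images of $\gamma_0$ and $\gamma_1$. The intervals $\gamma_w(I)$ are pairwise disjoint. If a point of $Q$ has $v=\gamma_w(v_0)$ with $v_0\in I$, we say that it has \emph{label} $v_0$, \emph{history} $w$, and \emph{age} equal to the length of $w$.

We encode the law of $s$ in the labels by nested intervals, called \emph{cells}. The only cell of level $i_0$ is $I$, and it carries the empty word. The \emph{core} of a cell of level $i$ is the concentric closed interval of relative length $1-2^{-N_i}$. Cut the core into $4^{N_{i+1}}$ equal intervals, which are cells of level $i+1$. Give each a word of length $N_{i+1}$ which extends the word of its parent and has positive probability as a value of $s[0,N_{i+1})$. Do this so that the proportion of cells receiving each word is within $4^{-N_{i+1}}$ of its conditional probability given the parent's word.

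The cells of level $i>i_0$ have a common length, between $\frac12|I|16^{-N_i}$ and $4^{-N_i}$. Let $\mathcal C$ be the set of labels lying in a cell of every level. Each $v_0\in\mathcal C$ determines an infinite sequence $s(v_0)$ satisfying (c). Summing the errors over the levels, we get for each cell $J$ of level $i$:
\begin{enumerate}[label=(C\arabic*)]
\item $|J\setminus\mathcal C|\le2^{1-N_i}|J|$;
\item if $v_0$ is uniform in $J\cap\mathcal C$, the law of $s(v_0)$ is within $2^{-N_i}$, in total variation, of the law of $s$ conditioned on the word of $J$.
\end{enumerate}

\subsection{The perturbation}
Let $i\ge i_0$, and let $J$ be a cell of level $i+3$ with word $s$. This word determines $p_i,q_i,\Gamma_i$. We use the following data.
\begin{itemize}
\item The midpoint $u_J$ and the length $\delta_J$ of $U_{s[p_i,N_{i+2})}$, and the midpoint $u_J^*$ of $U_{s[q_i,N_{i+3})}$.
\item A bump function $\psi_J$, equal to $1$ on the core of $J$ and supported in the interior of $J$.
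\item A bump function $\vartheta_i$, equal to $1$ on $[-\varrho_i,\varrho_i]$ and supported in $(-\varrho_i-2^{-N_i},\varrho_i+2^{-N_i})$. The number $\varrho_i\in[\frac14,\frac13]$ is chosen below.
\end{itemize}
The bump functions take values in $[0,1]$. We take their $C^r$ norms to be at most $C_re^{CrN_i}$, with $C$ independent of $\Lambda$ and $K$. Define the \emph{record} and the \emph{correction} of $J$, which belong to \emph{epoch} $i$, by
\begin{align*}
B_J(u,v)&:=\psi_J\big(\gamma_{s[0,p_i)}^{-1}v\big)\,\vartheta_i\Big(\frac{u-u_J}{\delta_J}\Big)\,K^{-\Gamma_i}\Lambda^{6N_i}\big(u_J^*-e_{s[p_i,q_i)}(u)\big),\\
A_J(v)&:=\psi_J\big(\gamma_{s[0,q_i)}^{-1}v\big)\,\Lambda^{-6N_i},
\end{align*}
extended by zero. They live on points with label in $J$ and history $s[0,p_i)$ or $s[0,q_i)$ respectively. So all these functions have disjoint supports in $v$. On the support of $B_J$, both $u_J^*$ and $e_{s[p_i,q_i)}(u)$ lie in $U_{s[q_i,N_{i+2})}$, whose length is at most $\Lambda^{-12N_i}$. Hence
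\begin{equation}\label{Bsize}
K^{\Gamma_i}|B_J|\le\Lambda^{-6N_i}.
\end{equation}

The corrections of epoch $i$ have $C^r$ norm at most $C_re^{CrN_i}\Lambda^{-6N_i}$, after enlarging $C$. Fix $\Lambda$ so large that this is summable in $i$. By \eqref{gain}, the records of epoch $i$ have $C^r$ norm at most $C(\Lambda,r)^{N_i}K^{-N_i/16}$, whatever the value of $\varrho_i$. Fix $K$ so large that this is summable too. Then the sums $A:=\sum A_J$ and $B:=\sum B_J$, over all epochs and cells, are $C^r$.

Let $\zeta:[0,1]\to[0,1]$ be smooth, supported in $(0,1)$, and equal to $1$ on $[\frac1{10},\frac9{10}]$. Let $\iota:\RP\to[-2,2]$ be smooth, with $\iota(y)=y$ for $|y|\le1$. Define
$$P(u,v,y):=\big(u+A(v)\zeta(u)\iota(y),\ v,\ y+B(u,v)\big)$$
on $Q\times\RP$, and let $P$ be the identity elsewhere. This is the composition of a translation in $y$ with a $C^1$-small displacement in $u$, so it is a $C^r$ diffeomorphism. Set
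$$f:=f_0\circ P .$$

An orbit enters $Q$ at most once, and if it starts outside $Q$, it can do so only when it first enters $D$. On entering, it has age $0$ or has no age. While the orbit stays in $Q$, its label is constant and its age grows by one at each step. An orbit with no age is never perturbed.

We choose the $\varrho_i$ by induction. The \emph{shell} of epoch $i$ is the set of points which, for some cell $J$ of level $i+3$, have label in the interior of $J$, history $s[0,p_i)$, and
$$\varrho_i<|u-u_J|/\delta_J<\varrho_i+2^{-N_i}.$$
An orbit has at most one point with such a label and history, and before that point it is affected only by the epochs below $i$. There are at least $2^{N_i}/13$ values of $\varrho_i$ giving disjoint shells. So we can choose $\varrho_i$ such that
\begin{equation}\label{shell}
m\{x:\text{ the forward orbit of }x\text{ meets the shell of epoch }i\}\le13\cdot2^{-N_i}.
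\end{equation}
From here on, the constants $C,c>0$ may depend on $f$.

\subsection{Almost every orbit is locked or lost}
Let $\mathcal L_i$ be the set of points with label $v_0\in\mathcal C$ and history $s[0,p_i)$, where $s=s(v_0)$, such that
$$|u-u_J|\le\varrho_i\delta_J\qquad\text{and}\qquad K^{\Gamma_i}|y|\le K^{-N_i}.$$
Here $J$ is the cell of level $i+3$ containing $v_0$. By (C1), $m(\mathcal L_i)>0$.

\begin{lemma}\label{lock}
A point of $\mathcal L_i$ reaches $\mathcal L_{i+1}$ after $p_{i+1}-p_i$ steps. At each age $t\in[p_i,p_{i+1}]$ it has history $s[0,t)$, and it satisfies $u\in U_{s[t,2t)}$ and $|y|\le2\Lambda^{-6N_i}$.
\end{lemma}

\begin{proof}
Let $(u,v,y)\in\mathcal L_i$, and put $y':=K^{\Gamma_i}y$. Both cutoffs in $B_J$ equal $1$ at this point. Since $u\in U_{s[p_i,N_{i+2})}$, the point follows $s$ until age $q_i$. Its coordinates at that age are
$$\hat u=e_{s[p_i,q_i)}(u),\qquad\hat y=y'+\Lambda^{6N_i}(u_J^*-\hat u).$$
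By \eqref{Bsize}, $|\hat y|\le2\Lambda^{-6N_i}$. The correction then replaces $\hat u$ by
$$\hat u+\Lambda^{-6N_i}\hat y=u_J^*+\Lambda^{-6N_i}y' .$$
The error term is at most $K^{-N_i}\le\Lambda^{-65N_i}$, which is less than a quarter of the length of $U_{s[q_i,N_{i+3})}$. The branches are affine, so at age $p_{i+1}$ the $u$-coordinate lies in the middle half of $U_{s[p_{i+1},N_{i+3})}$. This is the condition on $u$ in $\mathcal L_{i+1}$. Along the way $u\in U_{s[t,2t)}$, because $2q_i\le N_{i+2}$ and $2p_{i+1}\le N_{i+3}$.

At each age $t\in(p_i,p_{i+1}]$ the $y$-coordinate is $K^{\Phi(t)-\Phi(q_i)}\hat y$. Its modulus is at most $|\hat y|$, by the choice of $q_i$. At age $p_{i+1}$, \eqref{gain} gives
\[K^{\Gamma_{i+1}}|y|=K^{\Phi(q_{i+1})-\Phi(q_i)}|\hat y|\le K^{-43N_i}\le K^{-N_{i+1}}.\qedhere\]
\end{proof}

\begin{lemma}\label{dich}
There is $c>0$ such that the following holds for all large $i$. Outside a set of volume at most $e^{-cN_i}$, every $x=(z,y)$ satisfies one of two alternatives:
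\begin{enumerate}
\item $|y|\le e^{N_i}$, and $f^{N_i/2}(x)$ lies in $D\setminus Q$;
\item $f^\tau(x)\in\mathcal L_i$ for some $0\le\tau\le3N_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N:=N_i$, $\tau_1:=\lfloor\theta N\rfloor$ and $\tau_0:=\lfloor\theta^2N\rfloor$, where $\theta>0$ is small in terms of $f$. The density of $m_\tau$ is at most $e^{C\tau}$. We discard four sets.

\emph{(i)} The points with $|y|>e^{\tau_0}$, or with $T^{\tau_0}z\notin D$, or with age greater than $\tau_0$. The points of age $t$ have volume at most $C(2/5)^t$, so this set has volume at most $Ce^{-c\tau_0}$. Each remaining orbit is in $D$ from time $\tau_0$ on. If it has an age at time $\tau$, this age is $\tau+k$ for a fixed $k$ with $|k|\le\tau_0$.

\emph{(ii)} The points whose orbit meets the shell of an epoch $i'$ with $N_{i'}\ge\tau_1/4$. By \eqref{shell}, their volume is at most $C2^{-\tau_1/4}$.

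\emph{(iii)} The points which at time $\tau_0$ have a label lying outside $\mathcal C$ but in a cell of some level $i'$ with $N_{i'}\ge\tau_1/4$. By (C1), these labels have length at most $C2^{-\tau_1/4}$. So the volume is at most $Ce^{C\tau_0}2^{-\tau_1/4}$.

\emph{(iv)} The points whose orbit lies in $Q$, with $B=0$ on it, at all times in $[\tau_1,N/2]$. Fix $v$ and $y$ at time $\tau_1$, and fix the sequence of branches used afterwards. The later values of $v$ and $y$ are then determined. A correction which ends in $U_0\cup U_1$ starts where $\zeta=1$, so it acts on $u$ as a fixed translation. Thus $u$ evolves by affine maps of slope $\pm\Lambda$, and at time $\tau_1$ it is confined to an interval of length $\Lambda^{-(N/2-\tau_1)}$. The volume is therefore at most $Ce^{C\tau_1}(2/\Lambda)^{N/2-\tau_1}$.

For small $\theta$, the four sets have total volume at most $e^{-cN}$. Let $x$ lie outside them, and suppose that (1) fails. Then the orbit is in $Q$ throughout $[\tau_0,N/2]$. By (iv), it meets $\{B\neq0\}$ at some time in $[\tau_1,N/2]$. Its age at that time is $p_{i'}\in[\tau_1/2,N)$ for some $i'$, so $i'<i$ and $N_{i'}\ge\tau_1/4$. By (ii) and (iii), its label is in $\mathcal C$ and $|u-u_J|\le\varrho_{i'}\delta_J$. Its history is $s[0,p_{i'})$.

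It remains to bound $y$. Put $N':=N_{i'-1}\ge\tau_1/16\ge\tau_0$. The orbit has age $N'$ at the time $N'-k\in[0,2N']$. Each step adds at most $1$ to $|y|$ and then multiplies it by at most $K$, so $|y|\le K^{4N'}$ at that time. From then until age $p_{i'}$, only the record of epoch $i'-1$ can change $y$ additively. By \eqref{drop}, \eqref{gain} and \eqref{Bsize}, at age $p_{i'}$ we have
$$K^{\Gamma_{i'}}|y|\le K^{\Phi(q_{i'})-\Phi(N')+4N'}+K^{\Phi(q_{i'})-\Phi(q_{i'-1})}\le K^{-39N'}+K^{-43N'}\le K^{-N_{i'}}.$$
So the orbit meets $\mathcal L_{i'}$. By Lemma \ref{lock}, it is in $\mathcal L_i$ at the time $p_i-k\le3N$.
\end{proof}

\subsection{Convergence of the volume}
Let $\mathcal S$ be the set of points whose forward orbit meets some $\mathcal L_i$. Then $m(\mathcal S)>0$. Put
$$\mu_1:=\pi_*\lambda\times\delta_0,\qquad\mu:=m(\mathcal S)\,\mu_1+(1-m(\mathcal S))\,\delta_{(z_*,0)} .$$

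\begin{proof}[Proof of Theorem \ref{thmB}]\

\step{1}{The measure $\mu$ is invariant and not SRB.}
Each $A_J$ and $B_J$ vanishes near the horseshoe, and their sums converge in $C^1$. So $f=f_0$ and $Df=Df_0$ on the support of $\mu_1$. Therefore $\mu_1$ is invariant, and
$$h_{\mu_1}(f)\le\log2<\log\Lambda\le\int\chi^ud\mu_1 .$$
The sink $(z_*,0)$ contributes zero to both sides of \eqref{pesin}. Since entropy is affine and $m(\mathcal S)>0$, \eqref{pesin} fails for $\mu$.

\step{2}{The lost orbits.}
Let $g$ be $1$-Lipschitz with $g(z_*,0)=0$, and let $n$ be large. Choose $i$ with $N_i\le\theta'n<N_{i+1}$, where $\theta'>0$ is a small constant. A point satisfying (1) of Lemma \ref{dich} has $|y|\le K^{2N_i}$ at time $N_i/2$, and it is not perturbed afterwards. After a bounded number of further steps, $y$ is divided by $K$ at each step. So at time $n$ this point is within $Ce^{-cn}$ of $(z_*,0)$.

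The points satisfying (2) form the disjoint union $\mathcal S':=\bigcup_{\tau\le3N_i}f^{-\tau}\mathcal L_i\subset\mathcal S$. By Lemma \ref{lock}, no point of $\mathcal S$ satisfies (1). Consequently
\begin{equation}\label{reduce}
m(\mathcal S\setminus\mathcal S')\le e^{-cn},\qquad\Big|m_n(g)-\int_{\mathcal S'}g\circ f^n\,dm\Big|\le Ce^{-cn}.
\end{equation}

\step{3}{The labels of the locked orbits.}
Fix $\tau\le3N_i$. Since $f$ is $C^2$, the density of $m_\tau$ has Lipschitz norm at most $e^{CN_i}$. Over a cell $J$ of level $i+3$, the set $\mathcal L_i$ is the product of an interval in $u$, an affine copy of $J\cap\mathcal C$ in $v$, and an interval in $y$. So under $m_\tau|_{\mathcal L_i}$, the label has an $e^{C_4N_i}$-Lipschitz density on each $J\cap\mathcal C$, for some constant $C_4$.

Fix an integer $i_1\ge3$ with $4^{i_1}\ge C_4+1$. The cells $J'$ of level $i+i_1$ have length at most $e^{-(C_4+1)N_i}$. Hence, up to an error $e^{-N_i}$ in total variation, the distribution of the label is a positive combination of the uniform measures on the sets $J'\cap\mathcal C$. We take $\theta'$ so small that $n\ge16N_{i+i_1}$.

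\step{4}{The locked orbits.}
Put $L:=L_{\lfloor\log_2n\rfloor-2}$. Then $L=o(n)$, and $L/(1+\omega(n))\to\infty$ by \eqref{Lj}. Let $x\in f^{-\tau}\mathcal L_i$ have label $v_0\in J'\cap\mathcal C$. Its age at time $n$ is $t=n-\tau+p_i\in[n/2,2n]$, and this number depends only on $\tau$ and $J'$. By Lemma \ref{lock},
$$d\big(f^nx,(\pi(s'),0)\big)\le C5^{-L/2}+Ce^{-cn}$$
for every $s'\in\{0,1\}^\Z$ whose central word $s'[-\frac L2,\frac L2)$ equals $s(v_0)[t-\frac L2,t+\frac L2)$.

This window begins after $2N_{i+i_1}$ and ends after $2^{\lfloor\log_2n\rfloor-1}$. By Proposition \ref{process}(a) and (b), the word of $s$ in it has the law given by $\lambda$, even after conditioning on $s[0,N_{i+i_1})$. By (C2), the same holds for $s(v_0)$ with $v_0$ uniform in $J'\cap\mathcal C$, up to an error $2^{-N_i}$. We integrate using Step 3 and sum over $\tau\le 3N_i$, and obtain
$$\Big|\int_{\mathcal S'}g\circ f^n\,dm-m(\mathcal S')\,\mu_1(g)\Big|\le C5^{-L/2}+Ce^{-cn}.$$
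With \eqref{reduce}, this gives $W(m_n,\mu)\le Ce^{-L/2}\le Ce^{-\omega(n)}$ for all large $n$.
\end{proof}

\noindent\textbf{Remark:} Since $L/(1+\omega(n))\to\infty$, the example satisfies $|m_n(g)-\mu(g)|\le C_\alpha\|g\|_\alpha e^{-\omega(n)}$ for every $\alpha\in(0,1]$. The threshold \eqref{div} is therefore the same for every H\"older class of test functions.

\medskip
\noindent\textbf{Remark:} The example has finite smoothness, has dimension three, and has a non-ergodic limit. Theorem \ref{thmA} applies in particular to $C^\infty$ maps, to surfaces, and to ergodic limits. We do not know whether a slower rate suffices in any of these three special cases.

\end{document}
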